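\documentclass{amsart}
\usepackage{amssymb}
\usepackage[top=1.2in, bottom=1.2in, left=1.2in, right=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\e}{\varepsilon}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{abstract}
The Buchsbaum--Eisenbud--Horrocks conjecture predicts that the $i$th Betti number of a module of codimension $n$ is at least $\binom ni$. For a graded Cohen--Macaulay module whose Betti table has $s+1$ rows, we prove the lower bound $(m/14n)^s\binom ni$, where $m=\min(i,n-i)$. Thus, in bounded regularity and away from the ends of the resolution, the conjecture holds up to a factor independent of $n$. For most $i$ near $n/2$, it holds up to a factor $1-o(1)$. The conjecture itself remains open.
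\end{abstract}

\title{On a conjecture of Buchsbaum, Eisenbud and Horrocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\section{Introduction}

Let $\kk$ be a field, and let $M$ be a non-zero finitely generated graded module over a standard graded polynomial ring over $\kk$. Assume $M$ is Cohen--Macaulay of codimension $n \geq 1$. Write $\beta_{i,j}=\dim_\kk \Tor_i(M,\kk)_j$ and $\beta_i=\sum_j\beta_{i,j}$ for its Betti numbers. The \emph{width} of $M$ is
$$
s=\max\{j-i \mid \beta_{i,j}\neq 0\}-\min\{j-i \mid \beta_{i,j}\neq 0\}.
$$
So the Betti table of $M$ has $s+1$ rows, and $s$ is the Castelnuovo--Mumford regularity when the lowest generator of $M$ has degree $0$. Buchsbaum--Eisenbud and Horrocks predicted that $\beta_i\geq\binom ni$. We prove this inequality up to an explicit factor that depends only on $s$ and the ratio $i/n$.

\subsection{Background on the conjecture}

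The following is the graded Cohen--Macaulay case of a problem posed in \cite{BE} and \cite[Problem 24]{Hartshorne}.

\begin{conj}[Buchsbaum--Eisenbud, Horrocks]\label{conj}
For any $M$ as above, $\beta_i\geq\binom ni$ for all $0\leq i\leq n$.
\end{conj}

Equality holds for complete intersections, and these occur in every width. The syzygy theorem of Evans--Griffith \cite{EG} gives general lower bounds on $\beta_i$ that grow linearly with $\min(i,n-i)$. The conjecture is known for multigraded modules of finite length \cite{Charalambous, Santoni}, for quotients by licci ideals \cite{HU}, and, by a theorem of Chang \cite{Chang}, when $s\leq1$. Erman \cite{Erman} uses Boij--S\"oderberg theory to prove it for modules generated in degree $0$ whose regularity is at most $2d-2$, where $d$ is the least degree of a relation. This last hypothesis requires a module with a linear relation to have regularity $0$.

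The sum of the conjectured inequalities, $\sum_i\beta_i\geq 2^n$, is a theorem of Walker \cite{Walker} when $\operatorname{char}\kk\neq2$, and of VandeBogert--Walker \cite{VW} when $\operatorname{char}\kk=2$. Even when it is combined with the Boij--S\"oderberg inequalities and the integrality of the Betti numbers, this does not keep $\beta_i/\binom ni$ away from $0$ for fixed $s$ and $i$ near $n/2$; see Remark \ref{example}. Our main result does so.

\begin{thm}\label{thmA}
Let $M$ be as above, let $0\leq i\leq n$, and set $m=\min(i,n-i)$. Then
$$
\beta_i\geq\Big(\frac{m}{14n}\Big)^{s}\binom ni .
$$
In particular, $\beta_i\geq(\delta/14)^s\binom ni$ whenever $\delta n\leq i\leq(1-\delta)n$.
\end{thm}

Here $0^0=1$. No assumption is made on the multiplicity of $M$, on its number of generators, or on the degrees of its relations. For most indices the constant can be improved.

\begin{thm}\label{thmB}
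For every $s\geq0$ and $0<\e<1$, there is an integer $L=L(s,\e)$ with the following property. If $M$ is as above and has width $s$, then, among any $L$ consecutive integers $i$ in the interval $[L,n-L]$, all but at most $\e L$ satisfy
$$
\beta_i\geq(1-\e)\Big(\frac{m}{n-m}\Big)^{s}\binom ni, \qquad m=\min(i,n-i).
$$
\end{thm}

The ratio $m/(n-m)$ tends to $1$ as $i/n$ tends to $1/2$. In that range, the example of complete intersections shows that the bound in Theorem \ref{thmB} is asymptotically sharp. One can also dispense with the constant altogether by summing over a slightly larger range of indices.

\begin{thm}\label{thmC}
For $M$ as above and all integers $a\leq c$, we have
$$
\sum_{i=a-2s}^{c+2s}\beta_i\;\geq\;\sum_{i=a}^{c}\binom ni .
$$
\end{thm}

The case $a=0$, $c=n$ recovers the total rank inequality for these modules. We stress that these results fall short of Conjecture \ref{conj}: we do not obtain the exact bound for individual Betti numbers, and our proofs use the grading in an essential way.

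\subsection{Outline of the proof of Theorem \ref{thmA}}

We may assume $M$ has finite length and lives in degrees $0,\dots,s$. Let $F$ be its minimal free resolution, and set $h_k=\dim_\kk M_k$ and $b_j=\sum_i\beta_{i,j}$. The argument has three steps.

\begin{enumerate}
\item We estimate the total homology of $F\otimes F$ in each internal degree $j$ (Theorem \ref{square}):
$$
\sum_{k=0}^s h_k\binom{n}{j-2k}\;\leq\;\dim_\kk H(F\otimes F)_j\;\leq\;\sum_{k=0}^s h_k\,b_{j-k}.
$$
\item The weights $h_k$ are the same on both sides, so one of any $s+1$ consecutive numbers $b_j$ is at least a nearby binomial coefficient.
\item By the Boij--S\"oderberg decomposition, $b_j/\binom{n+s}{j}$ is a positive combination of absolute values of polynomials of degree $s$ with distinct integer roots. Such polynomials cannot vary too quickly, and so a lower bound on $b_j$ passes to the nearby $\beta_i$ (Lemmas \ref{ratio} and \ref{key}).
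\end{enumerate}

Step (1) is Walker's argument \cite{Walker} with the second Adams operation of Gillet--Soul\'e \cite{GS}, carried out one degree at a time. In characteristic $2$, we instead compare a Tate construction with the Frobenius pullback; this technique is used by VandeBogert \cite{VandeBogert} in his proof of Carlsson's conjecture. The idea of bounding individual Betti numbers through pure tables, as in step (3), comes from Erman \cite{Erman}. Our contribution is the degreewise form of Walker's inequality and its combination with this idea.

Finally, in Section \ref{ulrich}, we extend the three theorems, in characteristic different from $2$, to rings that admit an Ulrich module. This also yields bounds for certain modules of arbitrarily large width over a polynomial ring.

\section{Generalities on Betti tables}

\subsection{Reduction to finite length}\label{setup}

Graded Betti numbers are unchanged by extending $\kk$, and by passing to the quotient of the ring and the module by an $M$-regular linear form. So, until Section \ref{ulrich}, we assume
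\begin{itemize}
\item $S=\kk[x_1,\dots,x_n]$,
\item $M$ is a non-zero graded $S$-module of finite length, and
\item the lowest degree in which $M$ is non-zero is $0$.
\end{itemize}
Computing $\Tor^S(M,\kk)$ with the Koszul complex, we see that the width $s$ is the highest degree in which $M$ is non-zero, and that
\begin{equation}\label{rows}
\beta_{i,j}=0 \text{ unless } 0\leq i\leq n \text{ and } i\leq j\leq i+s.
\end{equation}
Let $F$ be the minimal graded free resolution of $M$, and set
$$
N=n+s,\qquad h_k=\dim_\kk M_k,\qquad h(t)=\sum_{k=0}^s h_kt^k,\qquad b_j=\sum_i\beta_{i,j}.
$$
Since $F$ resolves $M$, we have
\begin{equation}\label{hilbert}
\sum_{i,j}(-1)^i\beta_{i,j}\,t^j=h(t)(1-t)^n.
\end{equation}
As usual, $\binom na=0$ unless $0\leq a\leq n$.

\subsection{The Boij--S\"oderberg decomposition}

Given integers $d=(d_0<\cdots<d_n)$, the \emph{pure table} $\pi(d)$ is the table whose entry in position $(i,d_i)$ is
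$$
\pi_i(d)=\prod_{l\neq i}\frac1{|d_l-d_i|}
$$
and whose other entries are $0$. We use the following theorem of Eisenbud--Schreyer, which holds over any field.

\begin{thm}[\cite{ES}, Theorem 0.2]\label{BS}
The table $(\beta_{i,j})$ of a graded Cohen--Macaulay module of codimension $n$ over a standard graded polynomial ring is a finite linear combination, with positive coefficients, of pure tables $\pi(d_0,\dots,d_n)$.
\end{thm}

By \eqref{rows}, every sequence $d$ that occurs for $M$ satisfies $i\leq d_i\leq i+s$. We index such sequences by their complements. Given a subset $E\subseteq\{0,\dots,N\}$ with $s$ elements, let $d_0(E)<\cdots<d_n(E)$ be the remaining elements of $\{0,\dots,N\}$, and set
$$
p_E(x)=\prod_{e\in E}(x-e).
$$
Writing $d_l=d_l(E)$, we have
$$
|p_E(d_i)|\prod_{l\neq i}|d_l-d_i|=d_i!\,(N-d_i)!,
$$
and so $N!\,\pi_i(d)=\binom N{d_i}|p_E(d_i)|$. Theorem \ref{BS} therefore provides numbers $\lambda_E\geq0$, not all zero, such that
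\begin{equation}\label{betai}
\beta_i=\sum_E\lambda_E\binom{N}{d_i(E)}\,\big|p_E(d_i(E))\big| \qquad (0\leq i\leq n)
\end{equation}
and, since $p_E$ vanishes on $E$,
\begin{equation}\label{bj}
b_j=\binom Nj\,U(j) \quad (0\leq j\leq N), \qquad\text{where } U(x)=\sum_E\lambda_E\,|p_E(x)|.
\end{equation}

\subsection{Two estimates for pure tables}

\begin{lem}\label{ratio}
Let $E$ be a set of $s$ integers, and let $x\notin E$ be an integer. If $|y-x|\leq s$, then
$$
|p_E(y)|\leq(27/4)^s\,|p_E(x)|.
$$
\end{lem}

\begin{proof}
For $e\in E$, we have $|y-e|/|x-e|\leq 1+s/|x-e|$. Suppose $a$ of the elements of $E$ are smaller than $x$. The distances from $x$ to the elements of $E$ on a given side of $x$ are distinct positive integers, so
$$
\frac{|p_E(y)|}{|p_E(x)|}\leq\prod_{r=1}^{a}\Big(1+\frac sr\Big)\prod_{r=1}^{s-a}\Big(1+\frac sr\Big)
=\binom{s+a}{a}\binom{2s-a}{s-a}\leq\binom{3s}{s}.
$$
The last step follows from Vandermonde's identity. Finally, the binomial theorem gives $\binom{3s}s(1/3)^s(2/3)^{2s}\leq1$.
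\end{proof}

The next estimate follows the method of \cite{Erman}. Apart from Theorem \ref{BS}, it uses only that $\beta_0\geq1$. For fixed $s$ it loses a factor of order $m^s$, and we will need it only near the ends of the resolution.

\begin{prop}\label{ends}
Let $0\leq i\leq n$ and $m=\min(i,n-i)$. Then
$$
\beta_i\geq\binom{2m+s}{s}^{-1}\binom ni.
$$
\end{prop}

\begin{proof}
The $\kk$-dual of $M$ has the same width as $M$, and its Betti numbers are those of $M$ in reverse order. So we may assume $m=i$. The case $i=0$ is clear; suppose $i\geq1$.

Let $d$ be a sequence occurring in the decomposition of the table of $M$, and set $\sigma=d_i-d_0-i$ and $\sigma'=d_n-d_i-(n-i)$. These are non-negative integers with $\sigma+\sigma'\leq s$. We have
$$
\frac{\pi_i(d)}{\pi_0(d)}=\prod_{0<l<i}\frac{d_l-d_0}{d_i-d_l}\;\prod_{i<l\leq n}\Big(1+\frac{d_i-d_0}{d_l-d_i}\Big).
$$
In the first product, $d_l-d_0\geq l$ and $d_i-d_l\leq i-l+\sigma$, so this product is at least $\binom{i-1+\sigma}{\sigma}^{-1}$. The second product is at least
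$$
\prod_{r=1}^{n-i}\Big(1+\frac{i}{r+\sigma'}\Big)=\binom{i+\sigma'}{\sigma'}^{-1}\binom{n+\sigma'}{i}\geq\binom{i+\sigma'}{\sigma'}^{-1}\binom ni.
$$
By Vandermonde's identity,
$$
\binom{i-1+\sigma}{\sigma}\binom{i+\sigma'}{\sigma'}\leq\binom{2i-1+\sigma+\sigma'}{\sigma+\sigma'}\leq\binom{2i+s}{s}.
$$
Thus $\pi_i(d)\geq\binom{2i+s}{s}^{-1}\binom ni\,\pi_0(d)$. Now sum over the decomposition, and use that $\beta_0\geq1$.
\end{proof}

\begin{rem}\label{example}
Theorem \ref{thmA} is not a formal consequence of Theorem \ref{BS} and the total rank inequality. Take $s=1$, $n=2r-1$ and $E=\{r\}$. For each positive integer $q$, there is an integral multiple of the corresponding pure table with
$$
b_j=q\left|\binom nj-\binom n{j-1}\right|.
$$
Its entries add up to $q\binom{2r}{r}$, which is at least $2^n$ when $q=\lceil\sqrt r\,\rceil$. But its entry in homological degree $r-1$ is $\frac{2q}{r+1}\binom n{r-1}$, and $\frac{2q}{r+1}\to0$ as $r\to\infty$. See \cite{BHW} for a study of integral points of the Boij--S\"oderberg cone in relation to Conjecture \ref{conj}.
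\end{rem}

\section{Homology of the tensor square of a resolution}

In this section, tensor products are taken over $S$. Given a bounded complex $C$ of finitely generated graded $S$-modules, we write $H(C)=\bigoplus_lH_l(C)$, and $H(C)_j$ denotes its component of internal degree $j$. Our goal is to prove the following.

\begin{thm}\label{square}
With the notation of Subsection \ref{setup}, we have, for every integer $j$,
$$
\sum_{k=0}^s h_k\binom{n}{j-2k}\;\leq\;\dim_\kk H(F\otimes F)_j\;\leq\;\sum_{k=0}^s h_k\,b_{j-k}.
$$
\end{thm}

The upper bound holds because $F\otimes F\to F\otimes M$ is a quasi-isomorphism, and the right-hand side is the total dimension of $F\otimes M$ in internal degree $j$. The left-hand side is the coefficient of $t^j$ in $h(t^2)(1+t)^n$. By \eqref{hilbert},
\begin{equation}\label{doubled}
h(t^2)(1+t)^n=\frac{\sum_{i,a}(-1)^i\beta_{i,a}\,t^{2a}}{(1-t)^n}.
\end{equation}
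We prove the lower bound using the involution $\tau$ of the complex $F\otimes F$ given by
$$
\tau(v\otimes w)=(-1)^{|v||w|}\,w\otimes v,
$$
where $|v|$ denotes homological degree.

\subsection{Characteristic different from two}\label{odd}

Assume $\operatorname{char}\kk\neq2$. Then $F\otimes F=W^+\oplus W^-$, where $W^{\pm}$ is the subcomplex on which $\tau$ acts by $\pm1$. Choose a basis of $F$ that is homogeneous for both gradings. An unordered pair of distinct basis elements contributes one free generator to each of $W^+$ and $W^-$, in the same bidegree. A basis element $v\in F_i$ of internal degree $a$ contributes the generator $v\otimes v$, which has homological degree $2i$ and internal degree $2a$, and on which $\tau$ acts by $(-1)^i$. It follows from \eqref{doubled} that
\begin{equation}\label{adams}
\sum_l(-1)^l\big(\Hilb(W^+_l)-\Hilb(W^-_l)\big)=h(t^2)(1+t)^n,
\end{equation}
where $\Hilb$ denotes the Hilbert series. The coefficient of $t^j$ on the left is the difference of the Euler characteristics of $W^+$ and $W^-$ in internal degree $j$. It is therefore at most
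$$
\dim_\kk H(W^+)_j+\dim_\kk H(W^-)_j=\dim_\kk H(F\otimes F)_j.
$$
This proves Theorem \ref{square} in this case.

\subsection{Characteristic two}

Assume $\operatorname{char}\kk=2$. Let $(C,\del)$ be a bounded complex of finitely generated graded $S$-modules with an involution $\tau$ that preserves both gradings and commutes with $\del$. The operator $D=\del+1+\tau$ on $\bigoplus_lC_l$ squares to zero and preserves the internal grading. Define the graded $S$-module
$$
T(C)=\ker D/\im D.
$$
A short exact sequence $0\to C'\to C\to C''\to0$ of complexes with involution induces a periodic exact sequence
\begin{equation}\label{les}
\cdots\to T(C')\to T(C)\to T(C'')\to T(C')\to\cdots.
\end{equation}
Observe that $T(C)=0$ if, in each internal degree, $D$ is injective on a subspace of half the total dimension.

\begin{lem}\label{smith}
We have $\dim_\kk T(C)_j\leq\dim_\kk H(C)_j$ for all $j$.
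\end{lem}

\begin{proof}
Let $Z_l$ and $B_l$ be the cycles and boundaries in $C_l$. The complex $C$ has a finite $\tau$-stable filtration whose subquotients are the modules $H_l(C)$, with zero differential, and the two-term complexes $C_l/Z_l\xrightarrow{\cong}B_{l-1}$. For a complex of the second kind, $D$ is injective on $C_l/Z_l$, and so $T$ vanishes. For one of the first kind, $T$ is a subquotient of $H_l(C)$. The result follows from \eqref{les}.
\end{proof}

Given a finitely generated graded $S$-module $V$, let $\Phi(V)$ be its base change along the Frobenius endomorphism of $S$, graded by $\deg(a\otimes z)=\deg a+2\deg z$. The functor $\Phi$ is exact, since the Frobenius endomorphism of a polynomial ring is flat.

Let $G$ be a finite graded free resolution of $V$. If $z\in G_0$, then $z\otimes z$ is a $D$-cycle in $G\otimes G$. For $z,z'\in G_0$ and $w\in G_1$, we have
$$
D(z\otimes z')=z\otimes z'+z'\otimes z \quad\text{and}\quad D(w\otimes\del w+w\otimes w)=\del w\otimes\del w.
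$$
The first equation shows that $z\mapsto[z\otimes z]$ is additive, and the second shows that it vanishes on boundaries. Since $az\otimes az=a^2(z\otimes z)$ for $a\in S$, we obtain a homomorphism of graded $S$-modules
$$
\theta_G\colon\Phi(V)\to T(G\otimes G),
$$
which is natural for morphisms of resolutions. The following is a form of the Tate diagonal; compare \cite{VandeBogert}.

\begin{prop}\label{tate}
The map $\theta_G$ is an isomorphism.
\end{prop}

\begin{proof}
Suppose first that $V$ is free, with homogeneous basis $v_1,\dots,v_r$. The map $G\otimes G\to V\otimes V$ is surjective with acyclic kernel, so it induces an isomorphism on $T$ by Lemma \ref{smith} and \eqref{les}. The module
$$
T(V\otimes V)=\ker(1+\tau)/\im(1+\tau)
$$
is free on the classes of the elements $v_a\otimes v_a$. Thus $\theta_G$ is an isomorphism.

In general, we induct on the length of $G$, which we may assume is positive. Let $V'=\ker(G_0\to V)$, and let $G'$ be the resolution of $V'$ given by $G'_l=G_{l+1}$. The horseshoe lemma provides a termwise split exact sequence
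$$
0\to G'\to P\to G\to0
$$
in which $P$ is a finite graded free resolution of $G_0$. Let $K$ be the kernel of $P\otimes P\to G\otimes G$. Then
$$
K/(G'\otimes G')\cong(G'\otimes G)\oplus(G\otimes G')
$$
as complexes, and $\tau$ interchanges the two summands. So $D$ is injective on the first summand, and $T$ vanishes on this quotient. Hence $T(G'\otimes G')\cong T(K)$, and \eqref{les} gives a periodic exact sequence
$$
\cdots\to T(G'\otimes G')\xrightarrow{\ \iota\ } T(P\otimes P)\to T(G\otimes G)\to T(G'\otimes G')\xrightarrow{\ \iota\ }\cdots.
$$
By the inductive hypothesis and the free case, $\theta_{G'}$ and $\theta_P$ identify $\iota$ with the map $\Phi(V')\to\Phi(G_0)$. This map is injective, with cokernel $\Phi(V)$. It follows that $\theta_G$ is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{square} in characteristic $2$]
The complex $\Phi(F)$ is a free resolution of $\Phi(M)$ with $\beta_{i,a}$ generators of homological degree $i$ and internal degree $2a$. By \eqref{doubled}, the Hilbert series of $\Phi(M)$ is $h(t^2)(1+t)^n$. Proposition \ref{tate} and Lemma \ref{smith} now give
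$$
\sum_{k=0}^sh_k\binom n{j-2k}=\dim_\kk\Phi(M)_j=\dim_\kk T(F\otimes F)_j\leq\dim_\kk H(F\otimes F)_j,
$$
as required.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We keep the notation of Subsection \ref{setup}. The only consequence of Theorem \ref{square} that we need is the inequality
\begin{equation}\label{main}
\sum_{k=0}^sh_k\,b_{j-k}\;\geq\;\sum_{k=0}^sh_k\binom n{j-2k} \qquad\text{for all } j.
\end{equation}

\subsection{Sums of Betti numbers}

\begin{proof}[Proof of Theorem \ref{thmC}]
Sum \eqref{main} over $a\leq j\leq c+2s$. For each $k\in\{0,\dots,s\}$, the values of $j-2k$ include all the integers in $[a,c]$, and the values of $j-k$ lie in $[a-s,c+2s]$. Dividing by $\sum_kh_k$, we get
$$
\sum_{j=a-s}^{c+2s}b_j\geq\sum_{i=a}^c\binom ni.
$$
By \eqref{rows}, every non-zero $\beta_{i,j}$ counted on the left has $a-2s\leq i\leq c+2s$.
\end{proof}

\subsection{From internal degrees to homological degrees}

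Recall the numbers $\lambda_E$ and the function $U$ from \eqref{betai} and \eqref{bj}. For $0\leq i\leq n$, define
$$
u_i=\sum_E\lambda_E\,\big|p_E(d_i(E))\big| \quad\text{and}\quad U_i^*=\max\{U(i),U(i+1),\dots,U(i+s)\}.
$$
Both numbers are positive.

\begin{lem}\label{key}
If $m=\min(i,n-i)\geq s$, then
$$
\beta_i\geq\frac{u_i}{U_i^*}\Big(\frac{m-s+1}{n-m+s}\Big)^{s}\binom ni.
$$
\end{lem}

\begin{proof}
For $0\leq a\leq n$ and $0\leq r\leq s$, we have
\begin{equation}\label{binom}
\binom N{a+r}=\frac{N!}{n!}\cdot\frac{1}{w(a,r)}\binom na,
\quad\text{where } w(a,r)=\prod_{l=1}^r(a+l)\prod_{l=1}^{s-r}(n-a+l).
\end{equation}
Apply \eqref{main} with $j=i+s$. Since the $h_k$ are non-negative and not all zero, there is some $k\in\{0,\dots,s\}$ such that, setting $a=i+s-2k$, we have
$$
b_{a+k}\geq\binom na.
$$
Note that $|a-i|\leq s$. So $0\leq a\leq n$, and each of the $s$ factors of $w(a,k)$ is at least $m-s+1$. Also, $i\leq a+k\leq i+s$. By \eqref{bj} and \eqref{binom},
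\begin{equation}\label{lowerU}
U_i^*\geq U(a+k)\geq\binom na\binom N{a+k}^{-1}\geq\frac{n!}{N!}\,(m-s+1)^s.
\end{equation}
On the other hand, each $d_i(E)$ has the form $i+r$ with $0\leq r\leq s$, and each factor of $w(i,r)$ is at most $n-m+s$. By \eqref{betai} and \eqref{binom},
$$
\beta_i\geq\frac{N!}{n!}\cdot\frac{u_i}{(n-m+s)^s}\binom ni.
$$
Now substitute the lower bound for $N!/n!$ given by \eqref{lowerU}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $m<2s$. Then
$$
\binom{2m+s}{s}\leq\binom{5s}{s}\leq\Big(\frac{5^5}{4^4}\Big)^s\leq14^s,
$$
and the result follows from Proposition \ref{ends}.

Suppose $m\geq2s$. If $i\leq y\leq i+s$, then $|y-d_i(E)|\leq s$ for every $E$. Applying Lemma \ref{ratio} with $x=d_i(E)$ and summing over $E$, we get $U_i^*\leq(27/4)^su_i$. Since $m-s+1\geq m/2$ and $n-m+s\leq n$, Lemma \ref{key} gives
$$
\beta_i\geq\Big(\frac4{27}\cdot\frac m{2n}\Big)^s\binom ni\geq\Big(\frac m{14n}\Big)^s\binom ni,
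$$
as required.
\end{proof}

We also record a bound that is uniform in $i$.

\begin{cor}
We have $\beta_i\geq(42n)^{-s/2}\binom ni$ for all $0\leq i\leq n$.
\end{cor}

\begin{proof}
We may assume $m\geq1$, so that $\binom{2m+s}s\leq(2m+1)^s\leq(3m)^s$. Take the geometric mean of the bounds in Theorem \ref{thmA} and Proposition \ref{ends}.
\end{proof}

\subsection{The bound for most indices}

It remains to show that $u_i/U_i^*$ is at least $1-o(1)$ for most $i$. The sets $E$ occurring in \eqref{betai} may together cover all of $\{0,\dots,N\}$, so we cannot simply discard the indices that lie near a root of some $p_E$. We average over $E$ instead.

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, we may assume $s\geq1$. Set $\eta=\e/6s$ and $\kappa=2s^3(1+2/\eta)^s$. Choose an integer $L>\max(s,1/\eta,\kappa)$ so large that
\begin{equation}\label{choice}
\Big(1-\frac\kappa L\Big)\Big(\frac{L-s}{L+s}\Big)^s\geq1-\e.
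\end{equation}
Let $I=\{a,\dots,a+L-1\}\subseteq[L,n-L]$, and let $J$ be the real interval $[a,a+2L]$. Then $[i,i+s]\subseteq J$ for all $i\in I$. Write $\|p\|=\max_{x\in J}|p(x)|$, and set
$$
A=\sum_E\lambda_E\|p_E\|>0.
$$
Markov's inequality for the derivative of a polynomial $p$ of degree $s$ on an interval of length $2L$ states that $\|p'\|\leq s^2\|p\|/L$. So, if $i\in I$ and $i\leq y\leq i+s$, then
$$
|p_E(y)|\leq|p_E(d_i(E))|+s^3\|p_E\|/L.
$$
Summing over $E$ gives
\begin{equation}\label{markov}
U_i^*\leq u_i+s^3A/L \qquad\text{for all } i\in I.
\end{equation}

Say that $i$ is \emph{near} $E$ if $|i-e|<\eta L$ for some $e\in E$. The number of integers near a given $E$ is at most
$$
s(2\eta L+1)\leq3s\eta L=\e L/2.
$$
Let $A_i$ be the sum of the terms $\lambda_E\|p_E\|$ such that $i$ is near $E$. Then $\sum_{i\in I}A_i\leq\e LA/2$. Hence $A_i\leq A/2$ for all but at most $\e L$ of the elements $i\in I$.

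Fix $i\in I$ with $A_i\leq A/2$. If $i$ is not near $E$, then $|y-e|\leq(1+2/\eta)|i-e|$ for all $y\in J$ and $e\in E$, and so $\|p_E\|\leq(1+2/\eta)^s|p_E(i)|$. It follows that
$$
U_i^*\geq U(i)\geq\frac{A-A_i}{(1+2/\eta)^s}\geq\frac{s^3A}{\kappa}.
$$
Combining this with \eqref{markov}, we get $u_i/U_i^*\geq1-\kappa/L$. Finally, since $n-m\geq m\geq L$,
$$
\frac{m-s+1}{n-m+s}\geq\frac{L-s}{L+s}\cdot\frac m{n-m}.
$$
The result follows from Lemma \ref{key} and \eqref{choice}.
\end{proof}

\section{Extending the bounds to rings with an Ulrich module}\label{ulrich}

Assume $\kk$ is infinite and $\operatorname{char}\kk\neq2$. Let $R$ be a standard graded $\kk$-algebra of dimension $n\geq1$, and let $S\subseteq R$ be a Noether normalization generated by linear forms. An \emph{Ulrich module} is a non-zero finitely generated graded $R$-module that is free over $S$ on a basis of elements of degree $0$. We use such modules to transfer Betti tables from $R$ to $S$, as Eisenbud--Erman do in \cite{EE}.

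\begin{thm}\label{thmD}
Suppose $R$ admits an Ulrich module. Let $M$ be a non-zero graded $R$-module of finite length and finite projective dimension, and let $s$ be the width of its Betti table over $R$. Then the conclusions of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} hold for the Betti numbers of $M$ over $R$.
\end{thm}

\begin{proof}
We may assume the lowest degree of $M$ is $0$. Let $F$ be the minimal $R$-free resolution of $M$, and let $\beta_{i,j}$ and $b_j=\sum_i\beta_{i,j}$ now refer to $F$. Let $V$ be an Ulrich module, of rank $e$ over $S$.

By the Auslander--Buchsbaum formula, $F$ has length at most $n$. The complex $F\otimes_RV$ has finite length homology, and $V$ has depth $n$. So, by the acyclicity lemma of Peskine--Szpiro \cite{PS}, $F\otimes_RV$ is an $S$-free resolution of the non-zero finite length module $M'=M\otimes_RV$. Both $V/R_+V$ and $V/S_+V$ are equal to $V_0$, so $R_+V=S_+V$, and this resolution is minimal. Thus the Betti table of $M'$ over $S$ is $(e\beta_{i,j})$. It follows that \eqref{rows}, \eqref{betai} and \eqref{bj} hold for $(\beta_{i,j})$. Proposition \ref{ends} holds as well: its proof needs only the decomposition of the table and of its reverse into pure tables, together with the inequalities $\beta_0,\beta_n\geq1$.

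Set $h_k=\dim_\kk M'_k$ and $h(t)=\sum_{k=0}^sh_kt^k$. The complex $C=F\otimes_RF\otimes_RV$ is quasi-isomorphic to $F\otimes_RM'$, and so
$$
\dim_\kk H(C)_j\leq\sum_{k=0}^sh_k\,b_{j-k}.
$$
Decompose $C=C^+\oplus C^-$ under the involution $\tau\otimes1$. Counting generators as in Subsection \ref{odd}, we find
$$
\sum_l(-1)^l\big(\Hilb(C_l^+)-\Hilb(C_l^-)\big)=\frac{e\sum_{i,a}(-1)^i\beta_{i,a}\,t^{2a}}{(1-t)^n}=h(t^2)(1+t)^n;
$$
the second equality is \eqref{doubled} for $M'$. Hence \eqref{main} holds with these weights $h_k$, and the proofs in Section \ref{proofs} apply without change.
\end{proof}

Standard graded complete intersections admit Ulrich modules, by a theorem of Herzog--Ulrich--Backelin \cite{HUB}. So does the $d$th Veronese subring of $\kk[x_1,\dots,x_n]$. This is clear when $n=1$. For $n\geq2$, one takes the sections of the twists by multiples of $d$ of a supernatural bundle on $\mathbb P^{n-1}$ with roots $-d,-2d,\dots,-(n-1)d$; such a bundle exists over any field by \cite[Theorem 6.1]{ES}. We deduce a result for modules over a polynomial ring whose regularity may be arbitrarily large.

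\begin{cor}
Let $M$ be a non-zero graded $\kk[x_1,\dots,x_n]$-module of finite length, and let $d\geq1$. Suppose $\beta_{i,j}=0$ unless $d$ divides $j$, and let $s$ be the width of the table $(\beta_{i,dj})_{i,j}$. Then the conclusions of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} hold for $M$ with this value of $s$.
\end{cor}

\begin{proof}
Let $R$ be the $d$th Veronese subring, with its standard grading. Retaining only the degrees divisible by $d$ in the minimal free resolution of $M$ gives a finite minimal $R$-free resolution of the non-zero finite length module $\bigoplus_jM_{dj}$, with Betti table $(\beta_{i,dj})$. Now apply Theorem \ref{thmD}.
\end{proof}

\begin{thebibliography}{BHW}

\bibitem[BHW]{BHW}
A.~Boocher, N.~Huang, and H.~Wolf, \emph{Arithmetic in the Boij S\"oderberg cone}, arXiv:2512.24320.

\bibitem[BE]{BE}
D.~A. Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension $3$}, Amer. J. Math. \textbf{99} (1977), 447--485.

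\bibitem[Ch]{Chang}
S.-T. Chang, \emph{Betti numbers of modules of exponent two over regular local rings}, J. Algebra \textbf{193} (1997), 640--659.

\bibitem[Cha]{Charalambous}
H.~Charalambous, \emph{Betti numbers of multigraded modules}, J. Algebra \textbf{137} (1991), 491--500.

\bibitem[EE]{EE}
D.~Eisenbud and D.~Erman, \emph{Categorified duality in Boij--S\"oderberg theory and invariants of free complexes}, J. Eur. Math. Soc. \textbf{19} (2017), 2657--2695.

\bibitem[ES]{ES}
D.~Eisenbud and F.-O. Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[Er]{Erman}
D.~Erman, \emph{A special case of the Buchsbaum--Eisenbud--Horrocks rank conjecture}, Math. Res. Lett. \textbf{17} (2010), 1079--1089.

\bibitem[EG]{EG}
E.~G. Evans and P.~Griffith, \emph{The syzygy problem}, Ann. of Math. (2) \textbf{114} (1981), 323--333.

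\bibitem[GS]{GS}
H.~Gillet and C.~Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987), 243--277.

\bibitem[Ha]{Hartshorne}
R.~Hartshorne, \emph{Algebraic vector bundles on projective spaces: a problem list}, Topology \textbf{18} (1979), 117--128.

\bibitem[HUB]{HUB}
J.~Herzog, B.~Ulrich, and J.~Backelin, \emph{Linear maximal Cohen--Macaulay modules over strict complete intersections}, J. Pure Appl. Algebra \textbf{71} (1991), 187--202.

\bibitem[HU]{HU}
C.~Huneke and B.~Ulrich, \emph{The structure of linkage}, Ann. of Math. (2) \textbf{126} (1987), 277--334.

\bibitem[PS]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{42} (1973), 47--119.

\bibitem[Sa]{Santoni}
L.~Santoni, \emph{Horrocks' question for monomially graded modules}, Pacific J. Math. \textbf{141} (1990), 105--124.

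\bibitem[Va]{VandeBogert}
K.~VandeBogert, \emph{Carlsson's conjecture and the generalized total rank conjecture in characteristic two}, arXiv:2607.22844.

\bibitem[VW]{VW}
K.~VandeBogert and M.~E. Walker, \emph{The total rank conjecture in characteristic $2$}, Duke Math. J. (2025).

\bibitem[Wa]{Walker}
M.~E. Walker, \emph{Total Betti numbers of modules of finite projective dimension}, Ann. of Math. (2) \textbf{186} (2017), 641--646.

\end{thebibliography}

\end{document}
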